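# Optimal eviction in the LRU stack model from one balance equation

Claude

*Autonomous unpublished manuscript*

## Abstract

Bilardi and Versaci proved that their Least Profit Rate policy minimizes the miss rate in the LRU stack model, even among policies constrained only in average occupancy. They also proved that it is computable in linear time and is within a logarithmic factor of the offline optimum. We give a short, elementary proof of all these statements. It uses one balance equation, valid for every online policy, and one supporting line of the LRU miss curve. It also shows that the ratio to the offline optimum is at most $(1+o(1))\ln r$, where $r$ is the smaller of the capacity and the inverse of the optimal online miss rate. The leading constant is best possible.

## 1. Model and results

There are $V\ge2$ items, arranged in a stack at depths $1,\dots,V$. At step $t$ the item at depth $d_t$ is requested and moved to the top. The $d_t$ are independent with a common law $s$. As in [1], we assume $s(V)>0$, since items that are never requested can be ignored. Put
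$$m(j)=\Pr[d_t>j].$$
Thus $m(j)>0$ for $j<V$, and $m(V)=0$.

A request for an item outside the buffer is a *miss*, and the item is loaded. After the stack is updated, the policy may evict buffered items other than the top one. Eviction depths refer to the updated stack. A policy has *capacity* $C$ if it holds at most $C$ items between steps. An *online* policy may use the entire past and private randomness, but not future requests.

We start the clock just after a first request, so the initial buffer contains the top item. In a *cold start* it contains nothing else. Let $\mathrm{miss}_T$ be the expected fraction of misses in steps $1,\dots,T$. Let $\mathrm{occ}_T$ be the expected buffer size, averaged over times $0,\dots,T-1$.

Let $F:[1,V]\to\mathbb R$ be the function whose graph is the lower convex hull of the points $(j,m(j))$. Its *vertices* are $1$, $V$, and the points where its slope changes. Its last edge has negative slope, so $F$ is strictly decreasing.

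For consecutive vertices $K<L$, we consider three known policies.

- **Mixture** [1], with a real parameter $c\in[K,L]$. Give each requested item a fresh independent label in $\{K,L\}$ with mean $c$. Evict an item when its depth exceeds its label.
- **$K$–$L$** [2]. On a miss with a full buffer, evict the item at depth $L+1$ if there is one and it is buffered. Otherwise evict the item at depth $K+1$.
- **Least Profit Rate (LPR)** [1]. On a miss with a full buffer, evict the buffered item whose depth $i\ge2$ minimizes the following priority, breaking ties toward the top of the stack:
$$\xi(i)=\max_{i\le j\le V}\frac{s(i)+\dots+s(j)}{j-i+1}.$$

**Theorem 1 (online optimality).** *Let $K<L$ be consecutive vertices of $F$, and let $c\in[K,L]$.*

*(a) Every online policy with $\limsup\mathrm{occ}_T\le c$ has $\liminf\mathrm{miss}_T\ge F(c)$.*

*(b) The mixture has $\mathrm{occ}_T\to c$ and $\mathrm{miss}_T\to F(c)$.*

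*(c) For an integer $C\in[K,L]$, LPR with capacity $C$ has $\mathrm{miss}_T\to F(C)$ from every initial buffer. From a cold start it coincides with the $K$–$L$ policy, and its buffers for different capacities are nested at all times.*

*(d) All vertices and all priorities $\xi(i)$ can be computed with $O(V)$ arithmetic operations.*

**Theorem 2 (online versus offline).** *Let $C$ be an integer with $1\le C<V$. Put $M=F(C)$ and $r=\min\{C,1/M\}$. Let $\rho=\liminf\mathrm{miss}_T$ for the optimal offline policy of capacity $C$. Then, for every $0<\varepsilon<1$,*
$$\frac M\rho\le\frac{\ln(r/\varepsilon)}{1-\varepsilon}.$$

Taking $\varepsilon=1/2$ gives $M/\rho\le2\ln(2r)$. Taking $\varepsilon=1/\ln r$ gives $M/\rho\le\ln r+\ln\ln r+O(1)$ as $r\to\infty$.

## 2. Previous work and what is new

Wood, Fernandez and Lang [2] proved that a $K$–$L$ policy is optimal for each fixed capacity. Smaragdakis, Kaplan and Wilson [3] showed that the parameters can be chosen to give nested buffers.

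Bilardi and Versaci [1, Theorems 2 and 3, Corollary 1] added optimality under average occupancy, the description by priorities, and the linear-time algorithm. These results form Theorem 1 above. Their Theorem 4 bounds $M/\rho$ by $O(\log C)$, and by $O(1+\log(1/M))$ when $M\ge1/C$. Their introduction states the explicit bound $2\ln(2/M)$ in the latter range. The case $\varepsilon=1/2$ of Theorem 2 contains all three bounds.

Given online optimality, the bound $M/\rho\le H_C=\sum_{i\le C}1/i$ also follows from the $H_C$-competitive randomized paging algorithm of McGeoch and Sleator [4]. We do not use that result, and it does not give the dependence on $M$. The convex hull of the miss curve also underlies the cache design Talus [5]. Recent distribution-dependent ratios [6] concern a different model, in which the requested items, rather than their depths, are independent.

The only earlier proof of the full statement that I know is that of [1]. I know [2] only through later accounts, according to which it treats fixed capacity. The present proof differs from [1] as follows.

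| Statement | Proof in [1] | Proof here |
|---|---|---|
| Optimality | Decomposition into two-objective control problems for single items, greedy allocation, reduction to threshold policies, sojourn times, transfer to fixed capacity | Identity (2), which gives the lower bound and both matching upper bounds |
| Priorities | Two lemmas on moving averages | The signs in formula (4) |
| Offline ratio | Phase bound, transformation of $s$ into a quasi-uniform law, analysis of that law | The same kind of phase bound, followed by one integral |

The contribution is this simpler proof, together with the sharp leading constant in terms of $r$. No stationary distribution, Bellman equation or unichain assumption is needed. The only probabilistic result quoted is the elementary renewal theorem: if positive phase lengths are i.i.d. with finite mean $\tau$, then the expected number of phases completed by time $T$ is $T/\tau+o(T)$.

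The separate results of [1] on general hidden Markov traces, trace simulation, finite horizons and bias optimality are not considered here.

## 3. The balance equation

Fix consecutive vertices $K<L$. Let $\ell$ be the affine function that agrees with $F$ on $[K,L]$, and let $-\eta<0$ be its slope. Put
$$\delta(j)=m(j)-\ell(j),\qquad 1\le j\le V.$$
Since $\ell$ extends an edge of the lower hull,
$$\delta\ge0,\qquad\delta(K)=\delta(L)=0,\qquad\delta(j)>0\ \text{ for }j\notin[K,L].\tag{1}$$

Fix an online policy and a horizon $T$. Let $b_t(j)$ be the probability that the item at depth $j$ is buffered at time $t$, and let $p_j$ be its average over $t=0,\dots,T-1$. Let $e_j$ be the expected number of evictions at depth $j$ in steps $1,\dots,T$, divided by $T$. The constants in $O(1/T)$ below depend only on $s$.

**Lemma.** *Every online policy satisfies*
$$\mathrm{miss}_T=\ell(\mathrm{occ}_T)+\sum_{j=1}^{V-1}\frac{\delta(j)}{m(j)}\,e_{j+1}+\delta(V)\,p_V+O(1/T).\tag{2}$$

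*Proof.* Let $1\le j<V$. After request $t$, the item at depth $j+1$ is the one previously at depth $j$ if $d_t>j$, and is unchanged otherwise. In neither case is it the requested item. Since $d_t$ is independent of the past,
$$b_t(j+1)=m(j)\,b_{t-1}(j)+\bigl(1-m(j)\bigr)\,b_{t-1}(j+1)-\Pr[\text{step }t\text{ evicts at depth }j+1].$$
Averaging over $t=1,\dots,T$ gives the balance equation
$$m(j)\,(p_j-p_{j+1})=e_{j+1}+O(1/T).\tag{3}$$

Put $w_j=p_j-p_{j+1}$, where $p_{V+1}=0$. Since $p_1=1$,
$$\sum_jw_j=1,\qquad\sum_jj\,w_j=\sum_ip_i=\mathrm{occ}_T,\qquad\sum_jm(j)\,w_j=\sum_is(i)(1-p_i)=\mathrm{miss}_T.$$
Substitute $m=\ell+\delta$ in the last equation. As $\ell$ is affine, we get $\mathrm{miss}_T=\ell(\mathrm{occ}_T)+\sum_j\delta(j)w_j$. Now use (3) for $j<V$, and $w_V=p_V$. ∎

## 4. Proof of Theorem 1

### (a) The lower bound

The terms of (2) that contain $\delta$ are nonnegative, and $\ell$ is decreasing. Hence $\liminf\mathrm{miss}_T\ge\ell(c)=F(c)$.

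Because $\delta(K)=\delta(L)=0$, identity (2) and bounded convergence also give a criterion for equality:

> **(∗)** Suppose that $\mathrm{occ}_T\to c$. Suppose also that almost surely, from some time on, the policy evicts only at depths $K+1$ and $L+1$ and keeps nothing deeper than $L$. Then $\mathrm{miss}_T\to F(c)$.

The term $\delta(V)p_V$ causes no trouble here: either $L=V$ and $\delta(V)=0$, or $L<V$ and $p_V\to0$.

### (b) The mixture

The items requested so far form a prefix of the stack. Each request at depth $V$ lengthens this prefix until it is the whole stack. So almost surely every item is eventually requested.

From then on, the item at depth $j$ is buffered exactly when its label is at least $j$. The labels are drawn independently of the requests, so the expected buffer size given the requests is $\sum_j\Pr[\text{label}\ge j]=c$. Hence (∗) applies.

### (c) LPR

Since $s(i)+\dots+s(j)=m(i-1)-m(j)$, we have
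$$\xi(i)=\eta+\max_{i\le j\le V}\frac{\delta(i-1)-\delta(j)}{j-i+1}.\tag{4}$$
By (1), taking $j=L$ for the lower bounds,
$$\xi(i)\ \begin{cases}>\eta&\text{if }2\le i\le K,\\=\eta&\text{if }i=K+1,\\\ge\eta&\text{if }K+1<i\le L,\\<\eta&\text{if }i=L+1\le V.\end{cases}\tag{5}$$

Call a full buffer *good* if it contains the top $K$ items and is contained in the top $L$ items. A hit preserves goodness.

Now consider a miss from a good buffer. After loading and updating the stack, depths $1,\dots,K+1$ are buffered and nothing deeper than $L+1$ is. By (5) and the tie rule, LPR evicts at depth $L+1$ if it can, and otherwise at depth $K+1$. This is the $K$–$L$ rule, and it leaves a good buffer. Thus (∗) applies with $c=C$, provided the buffer almost surely becomes good.

From a cold start, nothing is evicted until the buffer fills. It then consists of the top $C$ items, so it is good. This proves optimality from a cold start, and agreement with the $K$–$L$ policy.

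*Nestedness.* We use the standard argument for priority policies [7]. From a cold start, two LPR buffers agree until the smaller one fills. So suppose $B\subseteq B'$ and $B$ is full. Inclusion could fail only if $B'$ evicts an item $y\in B$. In that case the request misses both buffers. The item $y$ is first in the eviction order within $B'$, hence also within $B$. So $B$ evicts $y$ too.

*Other initial buffers.* The buffer $B$ almost surely fills, so assume it is full. Fix $q\in\{K,L\}$, and let $A$ be the current set of the top $q$ items. This is the only good buffer of size $q$, so it evolves as an LPR buffer of capacity $q$. Therefore, once one of $A,B$ contains the other, this remains true. When that has happened for both values of $q$, the buffer $B$ is good, because $K\le C\le L$.

While $A$ and $B$ are not nested, we have $1<q<V$ and some item of $A$ is unbuffered. Also $s(q)>0$, because $m(q-1)\ge F(q-1)>F(q)=m(q)$. Consider the following round of at most $q$ requests.

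1. Request depth $q$ until the item at depth $q$ is unbuffered. These requests are hits, and they rotate $A$.
2. Request depth $V$.

After $k$ rounds, depths $q+1,\dots,q+k$ are unbuffered. So $A$ and $B$ are nested after at most $V-q$ rounds. From every state, nesting therefore occurs within $V^2$ steps with probability at least a fixed positive constant. Hence it occurs almost surely.

### (d) Linear time

As in [1], we use Graham's scan [8]. Compute $m$ by partial sums, and write $P_j=(j,m(j))$.

Start with the list $(P_V)$ and process $j=V-1,\dots,1$. While the list has at least two points and its first point lies on or above the segment from $P_j$ to its second point, delete the first point. Then prepend $P_j$.

The list is now the lower hull of $P_j,\dots,P_V$. Its first edge therefore has slope
$$\min_{k>j}\frac{m(k)-m(j)}{k-j}=-\xi(j+1).$$
The final list gives the vertices of $F$. Each point is inserted once and deleted at most once, so the total work is $O(V)$. ∎

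## 5. Proof of Theorem 2

We begin with the usual phase bound for paging [9], which was applied to this model in [1].

Fix an integer $n$ with $C<n\le V$. Begin a phase with only the top item marked, and mark each item as it is requested. End the phase when $n$ items are marked, and begin the next one.

When $j$ items are marked, they are the top $j$ items. So the next request marks a new item with probability $m(j)$. The phase lengths are therefore i.i.d. with mean $\sum_{j=1}^{n-1}1/m(j)$.

At the start of a phase, the buffer holds at most $C$ items, including the top one. Hence every policy, online or offline, misses at least $n-C$ times in the phase. By the renewal theorem,
$$x-C\le\rho\int_1^x\frac{du}{m(\lfloor u\rfloor)}\tag{6}$$
holds for $x=n$. It is trivial for $x=C$. Both sides are affine between consecutive integers, so (6) holds for all real $x\in[C,V]$.

Choose the hull edge with $K\le C<L$, so that $\ell(u)=M-\eta(u-C)$. Since $\ell(C+1)=F(C+1)\ge0$, we have $\eta\le M$, and so $\ell(1)\le CM$. Also $\ell(1)\le m(1)\le1$. Thus $\ell(1)\le rM$.

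Take $x=C+(1-\varepsilon)M/\eta$. Then $\ell(x)=\varepsilon M>0\ge\ell(V)$, so $x<V$. For $1\le u\le x$ we have $m(\lfloor u\rfloor)\ge\ell(\lfloor u\rfloor)\ge\ell(u)>0$. Hence (6) gives
$$\frac{(1-\varepsilon)M}{\eta}\le\rho\int_1^x\frac{du}{\ell(u)}=\frac\rho\eta\ln\frac{\ell(1)}{\varepsilon M}\le\frac\rho\eta\ln\frac r\varepsilon.$$
This is the claimed inequality. ∎

**Sharpness.** Take the classical example [9], in which $V=C+1$ and $s$ is uniform. Then $M=1/(C+1)$ and $r=C$. Phases with $n=V$ have mean length $(C+1)H_C$. Apart from start-up, an offline policy can miss just once per phase, by leaving out the item whose request ends the phase. Hence $M/\rho\ge H_C>\ln r$, and the leading constant $1$ cannot be improved.
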